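\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\saw}[1]{\bigl(\!\bigl(#1\bigr)\!\bigr)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{An exact formula for the analytic torsion of log-Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the analytic torsion of every Ricci-flat log-Enriques surface, with no restriction on the index or the singularities and with no undetermined constant. It is the product of a power of a period integral, an explicit algebraic discriminant, and values of the Gamma function attached to the singular points. In index two, we deduce the constant in the theorem of Dai and Yoshikawa which expresses the torsion by a Borcherds product, and we extend that theorem, with its constant, to arbitrary singularities.
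\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Kronecker's limit formula, the analytic torsion of a flat elliptic curve is a known constant times a power of the norm of its discriminant \cite{RS}. Yoshikawa \cite{Yo} found the analogue for Enriques surfaces, where the Borcherds $\Phi$-function takes the place of the discriminant. Dai and Yoshikawa \cite{DY} carried this over to \emph{good} log-Enriques surfaces, those of index two whose singularities are all of type $\frac14(1,1)$. For such a surface with $k\le9$ singular points they proved
\begin{equation}\label{DY}
\tau(Y)=C_k\,\|\Phi_V(\varpi(Y))\|^{-1/4}.
\end{equation}
Here $\varpi(Y)$ is the period of $Y$, and $\Phi_V$ is the Borcherds product of a Del Pezzo surface $V$ of degree $k$. The constant $C_k$ involves the torsion of the Eguchi--Hanson instanton and was not determined. They also asked about worse singularities and about higher index \cite[\S9.1]{DY}. In higher index many log-Enriques surfaces are rigid, and for them a formula up to a constant says nothing.

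In this paper we give an exact formula in all cases. By a \emph{log-Enriques surface} we mean a normal projective rational surface $Y$ with quotient singularities such that $NK_Y\sim0$ for some $N>0$. The least such $N$ is the index. This is the whole class of D.-Q. Zhang \cite{DZ}, apart from $K3$ and Enriques surfaces with rational double points. Let $\tau(Y)$ be the analytic torsion of a Ricci-flat K\"ahler orbifold metric of volume one on $Y$. For good $Y$, this is the invariant in \eqref{DY}.

Let $\eta$ be an $N$-th root of a generator of $H^0(Y,NK_Y)$, and put $\|\eta\|^2=\int_Y\eta\wedge\bar\eta$. In Section~2 we define a discriminant $\Delta(\eta)>0$ as a finite product of algebraic quantities on a resolution of $Y$. With $e(Y)$ the stringy Euler number, the number
$$
\|\Delta(Y)\|:=\|\eta\|^{e(Y)}\Delta(\eta)
$$
will be seen to depend only on $Y$.

Each singular point $p$ is of the form $\C^2/G_p$, where $G_p\subset U(2)$ acts freely off the origin. We attach a number $c(G)$ to every such group. If $G$ is cyclic of type $\frac1n(1,q)$ and $qq'\equiv1\bmod n$, we set
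\begin{equation}\label{cyclic}
c(G)=-\{s(1,n)+s(q,n)\}\log n-\sum_{l=1}^{n-1}\Bigl\{2\saw{\tfrac ln}+\saw{\tfrac{ql}n}+\saw{\tfrac{q'l}n}\Bigr\}\log\Gamma\bigl(\tfrac ln\bigr).
\end{equation}
Here $(\!(x)\!)=x-\lfloor x\rfloor-\frac12$, and $s(q,n)=\sum_{l=1}^{n-1}(\!(l/n)\!)(\!(ql/n)\!)$ is the Dedekind sum. If $G$ is not cyclic, let $\mu_m$ be its subgroup of scalars. Then $\bar G=G/\mu_m$ has three special orbits on $\PP^1$. Their stabilizers have orders $n_1,n_2,n_3$ and cyclic preimages $G_1,G_2,G_3$ in $G$. We set
\begin{equation}\label{noncyclic}
c(G)=\frac{c(G_1)+c(G_2)+c(G_3)-c(\mu_m)}2+\frac{m-2}8\log\frac{|\bar G|^2}{n_1n_2n_3}.
\end{equation}
Note that $c(G)=0$ for rational double points.

\begin{theorem}\label{A}
For every log-Enriques surface $Y$,
$$
\tau(Y)=(2\pi)^2\,\|\Delta(Y)\|^{-1/12}\prod_{p\in\Sing Y}e^{c(G_p)}.
$$
\end{theorem}

A log-Enriques surface of index two has a good model (see Section~7), and we define its period to be that of the good model.

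\begin{theorem}\label{B}
Let $Y$ be a log-Enriques surface of index two whose good model has $k$ singular points. Then
$$
\tau(Y)=\sqrt2\,(2^7\pi^4)^{-k/8}\,\|\Phi_V(\varpi(Y))\|^{-1/4}\prod_{p\in\Sing Y}e^{c(G_p)}.
$$
In particular, the constant in \eqref{DY} is
$$
C_k=\sqrt2\,\left(\frac{\Gamma(1/4)^2}{2^{15/8}\,\pi^{3/2}}\right)^k.
$$
\end{theorem}

In the rigid case $k=10$, we read $\|\Phi_V\|$ as the norm of a quasi-pullback, defined by \eqref{qp}. For index at least three, our formula is in terms of $\Delta$, and we do not identify $\Delta$ with a Borcherds product.

Theorem~\ref{A} may be compared with the formula of Aurell and Salomonson for flat conical metrics on the sphere, proved by Kalvin \cite{Ka}. For smooth Enriques surfaces, Kawaguchi, Mukai and Yoshikawa \cite{KMY} expressed $\Phi$ by resultants. Maillot and R\"ossler \cite{MR} studied Yoshikawa's theorem by arithmetic Riemann--Roch. A recent account of smooth surfaces with $c_1=0$ is \cite{AE}.

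Our proof uses no moduli space until the last section. We work with an invariant $T(M,\eta)$ of a surface with a pluricanonical form. It is modelled on the BCOV invariant of pairs due to Y. Zhang \cite{YZ1,YZ2}, whose behavior under blow-ups of manifolds was found in \cite{YZ2,FZ}. Adapting estimates of \cite{DY}, we show that resolving a singular point changes $T$ by a local constant. We evaluate this constant on toric surfaces, using Serre duality and X. Ma's immersion formula \cite{Ma}. On the resolution, we pass from $\eta$ to $dx\wedge dy$ by localizing $c_2$ at the zeros of a logarithmic $1$-form. This last step is suggested by the relative canonical cycle of Saito and Terasoma \cite{ST}.

The discriminant is defined in Section~2, and the invariant $T$ in Section~3. Section~4 proves the locality, and Section~5 treats toric orbifolds. Theorems~\ref{A} and \ref{B} are proved in Sections~6 and 7.

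\section{log-Enriques surfaces and their discriminants}

By a \emph{form} on a surface we mean a root of a non-zero rational pluricanonical form. Only absolute values are used, so branches do not matter. For a curve $C$ we put $a_C(\eta)=1+\ord_C\eta$. If $x,y$ are the coordinates of a torus, a \emph{monomial} is $x^sy^t$ with $s,t\in{\mathbf Q}$. A monomial form is a monomial times $dx\wedge dy$.

Let $Y$ and $\eta$ be as in the introduction. We choose the following data.
\begin{itemize}
\item[(1)] A resolution $S\to Y$, a birational morphism from $S$ to a smooth projective toric surface $S_0$, and a monomial form $\eta'$. We require that $a_C(\eta')\ne0$ for all toric curves $C$, and that $S\to S_0$ be an isomorphism near those with $a_C(\eta')<0$.
\item[(2)] A simple normal crossing divisor $D\subset S$ with rational components, containing the divisors of $\eta$ and $\eta'$. We put $U=S\setminus D$, and $C^\circ=C\setminus\Sing D$ for a component $C$.
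\item[(3)] A form $\alpha\in H^0(S,\Omega^1(\log D))$ with non-zero residues $m_C$ and with non-degenerate zeros in $U$.
\item[(4)] For each component $C$, an isomorphism $t_C\colon C\to\PP^1$ and a local equation $z_C$ of $C$ at the point $t_C=\infty$.
\end{itemize}

Such data exist. Take a resolution dominating $S_0=\PP^2$. Put into $D$ all curves contracted in $Y$ or in $\PP^2$, and a line through each point over which $S\to\PP^2$ is not an isomorphism. Blow up until $D$ has simple normal crossings. Then add three general lines, use them as the coordinate triangle, and take $\eta'=dx\wedge dy$. The logarithmic forms now generate $\Omega^1_U$, and no residue vanishes on all of them. So a general $\alpha$ satisfies (3).

Since quotient singularities are log terminal, $a_C(\eta)>0$ for all $C$. The stringy Euler number is
$$
e(Y)=\chi(U)+\sum_C\frac{\chi(C^\circ)}{a_C(\eta)}+\sum_{p\in C\cap C'}\frac1{a_C(\eta)a_{C'}(\eta)},
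$$
where the last sum is over the nodes of $D$.

For $p\in C$, let $t_{C,p}$ be $t_C-t_C(p)$, or $1/t_C$ if $t_C(p)=\infty$. At a node $p\in C\cap C'$, take coordinates $(z,w)$ with $C=\{z=0\}$, $C'=\{w=0\}$, $w|_C=t_{C,p}$ and $z|_{C'}=t_{C',p}$. Write
$$
\eta=(c_p+\cdots)\,z^{a_C-1}w^{a_{C'}-1}\,dz\wedge dw,\qquad c_p\ne0.
$$
Let $c_C$ be the analogous leading coefficient at $t_C=\infty$, in the coordinates $(z_C,1/t_C)$. We put
$$
X(\eta)=\prod_C|c_C|^{2/a_C}\prod_{p\in C\cap C'}|c_p|^{(1-a_C-a_{C'})/(a_Ca_{C'})}.
$$
We define $X(\eta')$ in the same way, with the exponents $a_C(\eta')$.

\begin{definition}\label{def}
With $f=\eta'/\eta$, the \emph{discriminant} of $\eta$ is
$$
\Delta(\eta)=\frac{X(\eta')}{X(\eta)}\prod_{P\in U,\ \alpha(P)=0}|f(P)|\ \prod_C|m_C|^{\chi(C^\circ)\ord_Cf}.
$$
\end{definition}

It does not depend on the choices, by \eqref{TDelta} below. If $Y$ and $\eta^N$ are defined over $\overline{\mathbf Q}$, the data can be chosen over $\overline{\mathbf Q}$, so $\Delta(\eta)$ is an algebraic number.

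\section{A torsion invariant of surfaces with a pluricanonical form}

In Sections 3--6, compact surfaces are projective and rational with quotient singularities, and are regarded as orbifolds. We write $dd^c=\frac i{2\pi}\partial\bar\partial$. For a number or a section $\sigma$ we write
$$
\ell(\sigma)=\log|\sigma|^2,
$$
and we put $\rho=2\zeta'(-1)+\zeta(-1)$.

\subsection{Quillen metrics}
Our convention is that the $dz_j$ are orthonormal for the K\"ahler form $i\sum dz_j\wedge d\bar z_j$. As in \cite{DY}, $\log\tau=-\sum_q(-1)^qq\,\zeta_q'(0)$, where $\zeta_q$ is the zeta function of $(\bar\partial+\bar\partial^*)^2$ on $(0,q)$-forms.

Let $L$ be a Hermitian line bundle on a curve or surface $M$, with a given generator of $\det H^*(M,L)$. Let $Q(M,L)$ be the logarithm of the square of the Quillen norm of this generator. Here the $L^2$ products carry the factor $(2\pi)^{-\dim M}$. In particular,
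$$
Q(M):=Q(M,\OO)=\log\{\tau(M)\,{\rm Vol}(M)/(2\pi)^{\dim M}\}.
$$

The anomaly formula \cite{Ma} gives the derivative of $Q(M,L)$ along a path of metrics. In Kawasaki's Riemann--Roch formula for $\chi(M,L)$, one replaces each curvature $\frac i{2\pi}R$ by $\frac i{2\pi}R+b\,h^{-1}\dot h$ and differentiates at $b=0$. By Bott--Chern theory, the integral of this expression depends only on the ends of the path. We use it to extend $Q$ from K\"ahler metrics to all Hermitian metrics.

On a surface, let $h$ be the metric on $\Omega^1$ and let $\Theta=\frac i{2\pi}R$ be its curvature. Put $u=h^{-1}\dot h$ and $c_2'(u)=\tr u\tr\Theta-\tr(u\Theta)$. Then $\dot c_2=-dd^cc_2'(u)$, and the anomaly formula reads
\begin{equation}\label{anomaly}
24\,\dot Q(M)=-\int_M\{\tr u\cdot c_2+c_1(K_M)\,c_2'(u)\}-\sum_{p\in\Sing M}\kappa_p\tr u(p).
\end{equation}
Here $\kappa_p=\frac{12}{|G_p|}\sum_{g\ne1}(2-g-g^{-1})^{-1}$. This matrix is a scalar. It equals $n-1/n$ for a cyclic group of order $n$, and Schur's lemma applies otherwise.

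\subsection{Curves}
Let $\phi,\psi$ be functions with logarithmic singularities along a normal crossing divisor. Thus $\phi\sim n_E(\phi)\log|z|^2$ along a component $E=\{z=0\}$. Let $\xi$ be a smooth closed $(1,1)$-form on a surface, or $\xi=1$ on a curve. With $dd^c$ taken off the divisor, Stokes' theorem gives
\begin{equation}\label{stokes}
\int(\phi\,dd^c\psi-\psi\,dd^c\phi)\,\xi=\sum_E\int_E\{n_E(\phi)\psi-n_E(\psi)\phi\}\,\xi.
\end{equation}

For a Hermitian curve $C$, let $\omega_C=c_1(K_C)$ be the Chern form. If $C\cong\PP^1$ with coordinate $t$, put
$$
\Lambda_C=\int_C\ell(dt)\,\omega_C-2\ell(d(1/t))(\infty).
$$
Then
\begin{equation}\label{P1}
12\,Q(C)=\Lambda_C+24\rho.
\end{equation}
Indeed, both sides have derivative $2\int u\,\omega_C$. For the metric $i\,dt\wedge d\bar t/(1+|t|^2)^2$, we have $\Lambda_C=-4$ and the classical value $Q(C)=4\zeta'(-1)-\frac12$. In particular, $\Lambda_C$ is independent of $t$.

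For a line subbundle $F$ of a Hermitian bundle $\mathcal E$ of rank two, let $\Theta_{FF}$ be the diagonal entry of the curvature of $\mathcal E$, and put $B=\Theta_{FF}-c_1(F)$. The formula of Bott and Chern is
\begin{equation}\label{BC}
c_2(\mathcal E)=c_1(F)\,c_1(\mathcal E/F)+dd^cB.
\end{equation}
For a smooth curve $C\subset M$, we apply this to $N_C^\vee\subset\Omega^1_M|_C$. We put $\beta_C=\int_CB$ and $\nu_C=c_1(N_C^\vee)$. Let $u_N,u_K$ be the variations of the metrics on $N_C^\vee$ and $K_C$. Applied to a family of metrics, \eqref{BC} gives
\begin{equation}\label{beta}
\dot\beta_C=\int_C\{u_N\omega_C+u_K\nu_C-c_2'(u)\}.
\end{equation}

\subsection{A construction of the invariant}
For a form $\eta$ whose divisor has smooth components, we put
$$
E(M,\eta)=24\,Q(M)-12\rho K_M^2+\int_M\ell(\eta)\,c_2+\sum_C(1-a_C)\beta_C.
$$
By \eqref{anomaly}, \eqref{beta} and the Poincar\'e--Lelong formula,
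\begin{equation}\label{Edot}
\dot E=\sum_C(1-a_C)\int_C(u_N\omega_C+u_K\nu_C)-\sum_p\kappa_p\tr u(p).
\end{equation}

Call $(M,\eta)$ \emph{admissible} if all $a_C\ne0$ and the divisor of $\eta$ lies in a simple normal crossing union $D$ of rational curves avoiding $\Sing M$. The leading term of $\eta$ along $C$ is a multivalued section $\eta_C$ of $K_C\otimes(N_C^\vee)^{a_C}$. The leading term at a node $p\in C\cap C'$ is an element $\eta_p$ of $(K_C^{a_{C'}}\otimes K_{C'}^{a_C})_p$. With $b_C=(1-a_C)/a_C$, we define
\begin{multline*}
T(M,\eta)=E(M,\eta)+\sum_Cb_C\Bigl\{\Lambda_C-\int_C\ell(\eta_C)\,\omega_C\Bigr\}\\
+\sum_{p\in C\cap C'}b_Cb_{C'}\,\ell(\eta_p)+\sum_{p\in\Sing M}\kappa_p\,\ell(\eta)(p).
\end{multline*}
Curves with $a_C=1$ contribute nothing.

\begin{lemma}\label{indep}
$T(M,\eta)$ is independent of the Hermitian metric.
\end{lemma}

\begin{proof}
By the Poincar\'e--Lelong formula, the expression in braces has derivative
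$$
-a_C\int_C(u_N\omega_C+u_K\nu_C)-\sum_{p\in C\cap C'}(1-a_{C'})\,u_K(p).
$$
After multiplication by $b_C$, the integral cancels the one in \eqref{Edot}. The terms at the nodes cancel the derivatives of $b_Cb_{C'}\ell(\eta_p)$. The last sum in $T$ cancels the last sum in \eqref{Edot}.
\end{proof}

\subsection{Dependence on the form}
Let $S$ be smooth, and let $D$ and $\alpha$ be as in (2), (3) of Section~2. Let $f$ be a root of a unit on $U$. Write $n_C=\ord_Cf$, and let $f_C$ and $f_p$ be the leading terms of $f$. We put
$$
J(f)=\int_S\ell(f)\,c_2-\sum_Cn_C\beta_C+\sum_C\int_C\ell(f_C)\,\omega_C+\sum_p\ell(f_p).
$$

\begin{lemma}\label{J}
We have $J(f)=\sum_{\alpha(P)=0}\ell(f(P))+\sum_Cn_C\,\chi(C^\circ)\,\ell(m_C)$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{indep}, $J(f)$ is independent of the metric. Since $\alpha$ is closed, there are coordinates at each node in which $\alpha=m_C\,dz/z+m_{C'}\,dw/w$. We take a metric for which $m_C\,dz$ and $m_{C'}\,dw$ are orthonormal near the node.

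Blow up the nodes and the zeros of $\alpha$. Then $\alpha$ spans a line subbundle $F$ of the pull-back $\mathcal E$ of $\Omega^1_S$. Put $\xi=c_1(\mathcal E/F)$, and let $v_E$ be the order of $\alpha$ along a curve $E$, as a section of $F$. By \eqref{BC} and \eqref{stokes},
$$
\int_S\ell(f)\,c_2=\sum_E\int_E\bigl[n_EB-\{n_E\ell(\alpha)-v_E\ell(f)\}\,\xi\bigr].
$$
There are three kinds of terms.

If $E$ lies over a zero $P$, then $n_E=0$, $v_E=1$ and $\int_E\xi=1$. The term is $\ell(f(P))$.

If $E$ is the proper transform of $C$, then $v_E=-1$ and $F|_E=N_C^\vee$. The term is $n_C\beta_C-\int_C\ell(f_C)\omega_C+2n_C\ell(m_C)$.

If $E$ lies over a node $p$, write $f=\varphi z^{n}w^{n'}$ and $r=|z/w|^2$. Then $n_E=n+n'$ and $v_E=-1$. Both $B$ and $\xi$ restrict to the Fubini--Study form, which induces the measure $dr/(1+r)^2$. On $E$, the function in braces is
$$
\ell(\varphi(p))+n\log(1+r)+n'\log(1+1/r).
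$$
Each of the two logarithms has integral $1$. So the term is
$$
-\ell(\varphi(p))=-\ell(f_p)-n\,\ell(m_C)-n'\ell(m_{C'}).
$$
Adding the terms proves the lemma.
\end{proof}

\begin{proposition}\label{change}
For data as in Section~2, $T(S,\eta')-T(S,\eta)=2\log\Delta(\eta)$.
\end{proposition}

\begin{proof}
Put $I_C=\Lambda_C-\int_C\ell(\eta_C)\omega_C$. Since $b_C=1/a_C-1$, we have
$$
T(S,\eta)=\Bigl[E(S,\eta)-\sum_CI_C+\sum_p\ell(\eta_p)\Bigr]
+\sum_C\frac{I_C-\sum_{p\in C}\ell(\eta_p)}{a_C}+\sum_p\frac{\ell(\eta_p)}{a_Ca_{C'}}.
$$
When $\eta$ is replaced by $\eta'=f\eta$, the bracket increases by $J(f)$. Applying \eqref{stokes} to $\ell(\eta_C/dt_C)$ and $\ell(dt_C)$, we get
\begin{equation}\label{IC}
I_C=2\ell(c_C)+\sum_{p\in C\cap C'}(a_{C'}-1)\,\ell(dt_{C,p})(p)+a_C\Bigl\{2\ell(dz_C)(\infty)-\int_C\ell(dt_C)\,\nu_C\Bigr\}.
\end{equation}
Also $\ell(\eta_p)=\ell(c_p)+a_{C'}\ell(dt_{C,p})(p)+a_C\ell(dt_{C',p})(p)$. So the two sums after the bracket add up to $2\log X(\eta)$ plus a quantity independent of $\eta$. The result follows from Lemma~\ref{J}.
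\end{proof}

\section{Behavior of analytic torsion under a resolution}

Let $G\subset U(2)$ be finite and act freely off the origin. Let $Z\to\C^2/G$ be the minimal resolution, or the blow-up of the origin if $G=1$. Suppose that two surfaces $M_1,M_2$ contain the same ball $\mathbf B\subset\C^2/G$ around the origin. Let $S_i\to M_i$ be the modification given by $Z$.

\begin{proposition}\label{local}
Assume that the metrics of $M_1$ and $M_2$ agree on $\mathbf B$, and that those of $S_1$ and $S_2$ agree over $\mathbf B$. Assume also that the metrics of $S_i$ and $M_i$ agree outside a compact subset of $\mathbf B$. Then
$$
Q(S_1)-Q(M_1)=Q(S_2)-Q(M_2).
$$
\end{proposition}

\begin{proof}
\emph{(Step 1)} Let $d$ be the difference of the two sides. By \eqref{anomaly}, it is independent of the four metrics, subject to the assumptions. We may therefore shrink $\mathbf B$ and choose the metrics as follows.

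By taking regularized maxima of potentials and rescaling, we give the $M_i$ K\"ahler metrics which are Euclidean on $\mathbf B$. There is also a K\"ahler metric on $Z$ which is Euclidean outside a compact set. To get one, take $i\partial\bar\partial$ of a regularization of $\max(|z|^2,1)$, and add a small multiple of a suitable curvature form of a relatively ample exceptional divisor. Dilations lift to $Z$. We shrink this metric by a factor $\epsilon$ and glue it into $S_i$. It remains to show that $d\to0$ as $\epsilon\to0$.

The volume of $S_i$ tends to that of $M_i$. On a K\"ahler surface, $\log\tau=\zeta_0'(0)-\zeta_2'(0)$. These are the zeta functions of $\square=\bar\partial^*\bar\partial$ on the sections of $L=\OO$ and of $L=K$. We treat the two cases together.

\emph{(Step 2)} For compactly supported sections of $L$ on $Z$, we have
\begin{equation}\label{sob}
\|s\|_{L^4}\le C\|\nabla s\|_{L^2}\le C'\|\bar\partial s\|_{L^2}.
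\end{equation}
The first inequality is the Sobolev inequality on $Z$ combined with Kato's inequality (cf. \cite[\S6.1]{DY}). For the second, the Bochner formula gives $\|\nabla s\|^2\le2\|\bar\partial s\|^2+C\int_A|s|^2$ with $A$ compact. Suppose that $\|\nabla s_j\|=1$ and $\|\bar\partial s_j\|\to0$. By Rellich's lemma, a subsequence converges locally in $L^2$ to a non-zero holomorphic section in $L^4$. By Hartogs' theorem, this gives a non-zero entire function in $L^4(\C^2)$, which is impossible.

The inequalities \eqref{sob} are invariant under scaling. A fixed partition of unity therefore gives, uniformly in $\epsilon$,
\begin{equation}\label{sob2}
\|s\|_{L^4}^2+\|\nabla s\|^2_{L^2}\le C(\|\bar\partial s\|^2_{L^2}+\|s\|^2_{L^2})\quad\text{on }S_i.
\end{equation}
By \cite{CKS} and semigroup domination \cite{HSU}, the heat trace of $\nabla^*\nabla$ is at most $Ct^{-2}$ for $t\le1$. By \eqref{sob2} and the min-max principle, the eigenvalues of $\square$ then satisfy
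\begin{equation}\label{weyl}
1+\lambda_j\ge c\,j^{1/2}\quad\text{uniformly in }\epsilon.
\end{equation}

Moreover $\lambda_j(S_i)\to\lambda_j(M_i)$ for each $j$. The upper bound holds because the sections vanishing near the origin are dense in $H^1(M_i,L)$. For the lower bound, \eqref{sob2} shows that eigensections with bounded eigenvalues are bounded in $H^1$ and lose no $L^2$ mass at the origin. Orthonormal ones thus subconverge to orthonormal elements of $H^1(M_i,L)$, and the energy is lower semicontinuous. The kernels on $S_i$ and $M_i$ have the same dimension, so the positive eigenvalues stay away from $0$.

\emph{(Step 3)} Let $\vartheta_\epsilon(t)$ be the sum of the heat traces of $\square$ on $S_1,M_1,S_2,M_2$ with signs $+,-,-,+$. By Step 2, $\vartheta_\epsilon(t)\to0$ for each $t$, and $|\vartheta_\epsilon(t)|\le Ce^{-ct}$ for $t\ge1$.

Let $R$ be the radius of $\mathbf B$. For $t\le1$, write $e^{-t\lambda^2}=F_t(\lambda)+G_t(\lambda)$ with even functions, where $\widehat F_t$ is supported in $[-R/4,R/4]$ and $|G_t(\lambda)|\le Ce^{-c/t}(1+\lambda^2)^{-3}$. By finite propagation speed, the kernel of $F_t(\sqrt\square)$ at $(x,x)$ depends only on the $R/4$-neighborhood of $x$. So these kernels cancel in pairs for small $\epsilon$. By \eqref{weyl}, $|\vartheta_\epsilon(t)|\le Ce^{-c/t}$.

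The signed sum of the four values $\zeta'(0)$ is therefore $\int_0^\infty\vartheta_\epsilon(t)\,dt/t$. It tends to $0$ by dominated convergence.
\end{proof}

Let $S\to M$ be such a modification at a point $p$, with metrics agreeing outside a small ball. Apart from $Q(M)-Q(S)$, the terms of $T(M,\eta)-T(S,\eta)$ only involve the data over this ball. Hence this difference makes sense even if $\eta$ is only given near $p$. By Proposition~\ref{local} and the proof of Lemma~\ref{indep}, \emph{it depends only on the germ of $(M,\eta)$ at $p$}.

\section{Analytic torsion for toric orbifolds}

\subsection{A toric invariant}
Let $M$ be a toric surface with boundary $D$, and put $\eta_0=dx\wedge dy/xy$. A fixed point $p$ has monomial orbifold coordinates $(z,w)$ and a type $\frac1{n_p}(1,q_p)$. In these coordinates $\eta_0=\pm n_p\,dz\wedge dw/zw$. In this section we only use metrics for which $dz,dw$ are orthonormal at every fixed point.

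Let $t$ be a monomial coordinate on a component $C$ of $D$, and measure orders of vanishing on $C$ with respect to $t$. By \eqref{stokes}, $\int_C\ell(t)\omega_C=-\sum_p\ord_p(t)\,\ell(n_p)$. Hence
$$
H_C=\int_C\ell(\sigma)\,\omega_C+\sum_p\ord_p(\sigma)\,\ell(n_p)
$$
is the same for all monomial sections $\sigma$ of $N_C^\vee$. Its derivative is $\int_C(u_N\omega_C+u_K\nu_C)$. By \eqref{Edot}, the number
$$
W(M)=E(M,\eta_0)-\sum_CH_C
$$
is independent of the metric.

Let $f$ be a monomial. The proof of Lemma~\ref{J} applies on $M$, with $\alpha$ a general combination of $dx/x$ and $dy/y$. The nodes are now blown up in the orbifold charts and counted with weight $1/n_p$. There are no zeros, and $\int_C\omega_C=-\sum_{p\in C}1/n_p$, so the result is $J(f)=0$. Since $\ell(f_p)=0$, we get for $\eta=f\eta_0$
\begin{equation}\label{EW}
E(M,\eta)=W(M)+\sum_C(1-a_C)H_C+\sum_{p\in C\cap C'}\frac{a_C+a_{C'}}{n_p}\,\ell(n_p).
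\end{equation}
If $C$ avoids $\Sing M$ and $a_C\ne0$, then $\Lambda_C=\int_C\ell(dt/t)\omega_C$. Therefore
\begin{equation}\label{HC}
b_C\Bigl\{\Lambda_C-\int_C\ell(\eta_C)\,\omega_C\Bigr\}=-(1-a_C)H_C,\qquad\ell(\eta_p)=0\quad(p\in C).
\end{equation}

\subsection{The immersion formula}
For $\theta\notin\Z$, put
$$
r(\theta)=\frac{\partial}{\partial s}\Big|_{s=0}\sum_{l\ge1}\frac{\sin2\pi l\theta}{l^s}.
$$
Then $2i\,r(\theta)$ is the degree zero part of Bismut's equivariant $R$-genus \cite{Bi}. Let $C\subset M$ be a smooth suborbifold curve, and let $s_C$ be the canonical section of $\OO(C)$. Give $\OO(C)$ a metric which restricts to that of $N_C$. For compatible generators of the determinants, Ma's extension \cite{Ma} of the theorem of Bismut and Lebeau \cite{BL} states that
\begin{equation}\label{imm}
\begin{aligned}
Q(M,L)-Q(M,L(-C))-Q(C,L)
&=\int_M\ell(s_C)\frac{{\rm Td}(TM)\,{\rm ch}(L)}{{\rm Td}(\OO(C))}-\frac{\beta_C}{12}+\rho\,C^2\\
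&\quad+\sum_{p\in C}\frac1{|G_p|}\sum_{g\ne1}\frac{2i\,r(\theta_g)\,g|_L}{1-g^{-1}|_{TC}}.
\end{aligned}
\end{equation}
Here $g$ acts on $N_C$ by $e^{2\pi i\theta_g}$, and we have inserted the Bott--Chern current of a divisor \cite{BGS}. The formula remains true for our extension of $Q$ to Hermitian metrics, since both sides have the same derivative by \eqref{beta}. For a point on a smooth curve, the analogous formula holds with only the first integral on the right.

\subsection{Computation of $W$}
For a type $\frac1n(1,q)$ and $0<l<n$, we abbreviate
$$
x_l=\cot\frac{\pi l}n,\qquad r_l=r\Bigl(\frac ln\Bigr),
$$
with indices read modulo $n$. Recall that $s(q,n)=\frac1{4n}\sum_lx_lx_{ql}$.

\begin{proposition}\label{toric}
We have $W(M)=\sum_{p\in\Sing M}w(n_p,q_p)$, where
$$
w(n,q)=\frac{12}n\sum_{l=1}^{n-1}(x_l+x_{ql})(r_l+r_{ql})+\Bigl\{12s(q,n)-3+\frac1n\Bigr\}\,\ell(n).
$$
\end{proposition}

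\begin{proof}
\emph{(Step 1)} Number the components $D_1,\dots,D_d$ of $D$ cyclically. Assume first that all fixed points are smooth except possibly $p=D_1\cap D_2$, which has type $\frac1n(1,q)$. Put $L_i=\OO(-D_1-\dots-D_i)$ and $s_i=s_{D_i}$. We identify $L_d$ with $K_M$ by $\eta_0$. Their metrics differ by the function
$$
\psi=\ell(\eta_0)+\sum_i\ell(s_i).
$$
We choose the metrics so that each $|s_i|$ is $|z|$, $|w|$ or $1$ on the polydiscs $|z|,|w|<\frac12$ at the fixed points. Then $\psi(p)=\ell(n)$.

We use the generators of the determinants given by monomial \v Cech classes. The exact sequences respect them up to sign. The generator of $H^2(K_M)$ has trace $\pm1$, where the trace is $(2\pi i)^{-2}\int_M$. So Serre duality gives $2Q(M)=Q(M,\OO)-Q(M,K_M)$.

Now sum \eqref{imm} over the pairs $(D_i,L_{i-1})$, and pass from $L_d$ to $K_M$ by the anomaly formula. In $Q(M,K_M)-Q(M,L_d)$, the orbifold point contributes
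$$
\frac{\psi(p)}{4n}\sum_l(1-x_lx_{ql})=\Bigl\{\frac{n-1}{4n}-s(q,n)\Bigr\}\,\ell(n).
$$
In $W(M)$, the terms containing $c_2$ or $\beta_{D_i}$ cancel. Since $\sum D_i^2-K_M^2=-2(d-1+1/n)$, we obtain
\begin{equation}\label{W1}
W(M)=\frac{12}n\sum_l(x_lr_{ql}+x_{ql}r_l)+12s(q,n)\,\ell(n)+F,
\end{equation}
where
\begin{multline*}
F=\sum_i\{12Q(D_i,L_{i-1})-24\rho-H_{D_i}\}+\sum_i\int_M\ell(s_i)P_i+\int_M\psi P_0\\
+\Bigl(1-\frac1n\Bigr)\{24\rho-3\ell(n)\}.
\end{multline*}
Here the $P_i$ are universal quadratic polynomials in $dd^c\psi$ and the Chern forms of the bundles $\OO(D_1),\dots,\OO(D_d)$. By \eqref{W1}, $F$ is independent of the metrics.

\emph{(Step 2)} We show that $F$ depends only on $n$, and vanishes for $n=1$. Take for $\psi$ the product of $\ell(n)$ with a fixed cut-off function of $(|z|,|w|)$, supported in the polydisc at $p$ and equal to $1$ near $p$. Let $[j]\colon M\to M$ be the $j$-th power map. Replace $\ell(s_i)$ by $j^{-1}[j]^*\ell(s_i)$, which changes nothing on the polydiscs. These data prescribe metrics on $K_M$ and on the $N_{D_i}$. They are induced by a Hermitian metric on $M$ which is Euclidean near the fixed points. We let $j\to\infty$.

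Expand the integrals in $F$, including the $H_{D_i}$. For $i=1,2$ use the sections $\sigma=dz,dw$. A term containing $\psi$ is an integral over the polydisc at $p$ or over one of its axes, and it depends only on $n$. A term not containing $\psi$ is proportional to $1/j$, because $[j]$ has degree $j^2$ on $M$ and degree $j$ on $D_i$.

The metrics on $TD_i$ and $L_{i-1}|_{D_i}$ converge uniformly, and their curvatures have bounded mass. The limits are the canonical toric metrics, modified by $\psi$. By the anomaly formula, $Q(D_i,L_{i-1})$ converges to a number determined by these limits. For $i=1,2$, the pairs are $(\PP(1,n),\OO)$ and $(\PP(1,n),\OO(-p))$, and their limit metrics do not involve $q$.

If $D_i$ is an ordinary $\PP^1$, the limit is $2\rho$. Indeed, $\Lambda_{D_i}=O(1/j)$ in \eqref{P1}, and twisting by a fixed point changes $Q$ by $O(1/j)$, by the immersion formula for a point. This proves the claim, and we write $F=F(n)$.

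\emph{(Step 3)} In particular, $W=0$ for smooth toric surfaces. By Proposition~\ref{local}, resolving a singular point changes $W$ by an amount depending only on its type. Every type occurs as the only singular point of some toric surface. So in general $W(M)$ is the sum of the expressions \eqref{W1} over the singular points.

To find $F(n)$, take $M=(\PP^1\times\PP^1)/\mu_n$ with the diagonal action and the round metrics. It has two points of type $\frac1n(1,1)$ and two of type $\frac1n(1,-1)$. The explicit part of \eqref{W1} is odd in $q$, so $W(M)=4F(n)$.

On the other hand, $\log\tau(M)$ is the average of the logarithms of the equivariant torsions of $\PP^1\times\PP^1$. Each of these is the sum of those of the two factors. For the rotation of $\PP^1$ by $2\pi l/n$, the logarithm of the equivariant torsion is
$$
\frac{\partial}{\partial s}\Big|_{s=0}\sum_{a\ge1}\frac{\sin((2a+1)\pi l/n)}{\sin(\pi l/n)}\,\{a(a+1)\}^{-s}=2x_lr_l
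$$
(cf. \cite{Ko}). To see this, replace $\{a(a+1)\}^{-s}$ by $\frac12\{a^{-2s}+(a+1)^{-2s}\}$, which changes the series by $O(s^2)$.

Here all $\beta_C$ and $H_C$ vanish. In passing to the quotient, the volume is divided by $n$ and $\eta_0$ is multiplied by $n$. Since $\int_Mc_2=4/n$ and $W(\PP^1\times\PP^1)=0$, we get
$$
4F(n)=\frac{96}n\sum_lx_lr_l-12\,\ell(n)+\frac4n\,\ell(n).
$$
Substituting this into \eqref{W1} completes the proof.
\end{proof}

\section{The torsion of log-Enriques surfaces}

\subsection{The local constants}
Let $\eta=\varphi\,z^{a-1}w^{a'-1}dz\wedge dw$ be a germ, with $\varphi$ a unit and $a,a'>0$. Define a unit $\lambda$ by
$$
\lambda^{a+a'}=(a+a')\int_0^1\varphi(sz,sw)\,s^{a+a'-1}ds.
$$
In the coordinates $(\lambda z,\lambda w)$, the factor $\varphi$ becomes $1$. If $a=a'=1$ and $\varphi$ is invariant under $G\subset U(2)$, this change of coordinates is $G$-equivariant.

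\begin{lemma}\label{blowup}
If $S$ is smooth and toric and $\eta$ is an admissible monomial form, then $T(S,\eta)=0$. In general, $T$ is unchanged by blowing up a smooth point through which only curves with $a_C>0$ pass.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{EW}, \eqref{HC} and Proposition~\ref{toric}. By Section~4 and the normal form above, it suffices to prove the second for $x^{a-1}y^{a'-1}dx\wedge dy$ at the origin of $\PP^1\times\PP^1$. There it follows from the first.
\end{proof}

\begin{proposition}\label{const}
Let $S\to M$ be the minimal resolution of a point $p$ of type $\C^2/G$, near which $\eta$ has no zeros or poles. Then $T(M,\eta)-T(S,\eta)=24\,c(G)$.
\end{proposition}

\begin{proof}
By Section~4 and the normal form, the difference is a number $24\,\tilde c(G)$ depending only on $G$. By Lemma~\ref{blowup}, any other resolution of $p$ gives the same number.

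\emph{(Case 1)} Let $G$ be of type $\frac1n(1,q)$. Take $M$ toric with $p$ as its only singular point, and $\eta=zw\,\eta_0=\pm n\,dz\wedge dw$. Apply \eqref{EW} to $M$ and to $S$. The terms $H_C$ of the exceptional curves are cancelled by \eqref{HC}. The two toric curves through $p$ have $a_C=1$, and the other $H_C$ agree on $M$ and $S$. Hence
$$
24\,\tilde c(G)=w(n,q)+\Bigl(\frac2n+\kappa_p\Bigr)\ell(n).
$$
Put $\sigma=s(1,n)+s(q,n)=\frac1{8n}\sum_l(x_l+x_{ql})^2$. Since $\kappa_p=n-1/n$ and $12s(1,n)=n-3+2/n$, we get
$$
\tilde c(G)=\frac1{2n}\sum_l(x_l+x_{ql})(r_l+r_{ql})+\sigma\log n.
$$
Lerch's formula for the Hurwitz zeta function and finite Fourier inversion give
$$
r_l=-\frac{x_l}2\log n+\sum_{a=1}^{n-1}\sin\frac{2\pi al}n\,\log\Gamma\Bigl(\frac an\Bigr),
\qquad
\frac1{2n}\sum_lx_l\sin\frac{2\pi al}n=-\saw{\tfrac an}.
$$
Substituting these, we obtain \eqref{cyclic}.

\emph{(Case 2)} Let $G$ be non-cyclic. For a function $F$ of the groups $H\in\{G,G_1,G_2,G_3,\mu_m\}$, put
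$$
\langle F\rangle=F(G)-\tfrac12\{F(G_1)+F(G_2)+F(G_3)-F(\mu_m)\}.
$$
Write $\bar H=H/\mu_m$. Every non-trivial element of $\bar G$ has two fixed points on $\PP^1$, and $\sum1/n_i=1+2/|\bar G|$. It follows that $\langle F\rangle=0$ whenever $F(H)$ is the average over $\bar H$ of a class function on $\bar G$.

Let $M=\PP(1,1,m)\supset\C^2/\mu_m$, and let $M'$ be its minimal resolution, with exceptional curve $C$. Give them $U(2)$-invariant K\"ahler metrics which agree outside a small ball. The group $\bar G$ acts on both with isolated fixed points. Let $S_H$ be the minimal resolution of the points of $M'/\bar H$ on $C/\bar H$. Near each of these points we modify the metric, in a way depending only on the corresponding $\bar G$-orbit in $C$. We compute $\langle\tilde c\rangle$ from the resolutions $S_H\to M/\bar H$ and the form $\eta=dz\wedge dw$.

The difference $Q(M/\bar H)-Q(M'/\bar H)$ is the average of a class function. So are all the integrals of local densities, before the metric is modified. The term at the origin vanishes if we arrange that $|\eta|=1$ there. The remaining terms, except one, are sums of local contributions from the resolved points. For $Q(M'/\bar H)-Q(S_H)$, this is Proposition~\ref{local}. These sums cancel in $\langle\tilde c\rangle$, because each special orbit of $\bar G$ occurs twice among the fixed points of $\bar G_1,\bar G_2,\bar G_3$.

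The one term left is $-b_C\Lambda_{C/\bar H}$, where $a_C=2/m$ and $b_C=m/2-1$. By \eqref{P1}, $\langle\Lambda_{C/\bar H}\rangle=12\langle Q(C/\bar H)\rangle$. Here the metric on $C/\bar H$ is a smoothing of the quotient of the round metric. By Kalvin's Polyakov formula for conical metrics \cite[Th.\,1.1]{Ka}, such a smoothing changes $Q$ by a sum of local terms, and these cancel as before. For the quotient metric, $Q(C/\bar H)+\log|\bar H|$ is the average of a class function. Thus
$$
24\langle\tilde c\rangle=12\,b_C\,\langle\log|\bar H|\rangle=3(m-2)\log\frac{|\bar G|^2}{n_1n_2n_3},
$$
which is \eqref{noncyclic}.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Choose data as in Section~2. By Lemma~\ref{blowup}, $T(S,\eta')=T(S_0,\eta')=0$. Propositions~\ref{change} and \ref{const} and Lemma~\ref{blowup} then give
\begin{equation}\label{TDelta}
-2\log\Delta(\eta)=T(S,\eta)=T(Y,\eta)-24\sum_pc(G_p).
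\end{equation}
Multiplying $\eta$ by a constant $\lambda$ adds $e(Y)\ell(\lambda)$ to $T(S,\eta)$. It adds $(\int_Yc_2+\sum\kappa_p)\ell(\lambda)$ to $T(Y,\eta)$. So the two coefficients are equal. For a Ricci-flat metric of volume one, $|\eta|$ is the constant $\|\eta\|$. Since $K_Y^2=0$,
$$
T(Y,\eta)=24\log\{\tau(Y)/(2\pi)^2\}+e(Y)\log\|\eta\|^2.
$$
Together with \eqref{TDelta}, this proves the theorem. \qed

\begin{example}
The following check is not used in the proofs. Let $F=(x^3-1)(y^3-1)(x^3-y^3)$ and $\eta=F^{-1/3}dx\wedge dy$. Blow up the twelve triple points of the nine lines $F=0$, and contract the lines. The result is $Y=(\C/\Z[\mu_3])^2/\mu_3$, with nine points of type $\frac13(1,1)$ and $e(Y)=24$. It is flat, and $\tau(Y)=1$ because $\mu_3$ permutes the non-zero Fourier modes freely.

Let $S_0$ be the blow-up of the three coordinate points. Take $\eta'=dx\wedge dy$ and $\alpha=d\log(F/x^3y^3)$. The $18$ zeros of $\alpha$ are given by $\{x^3,y^3\}=\{e^{\pm2\pi i/3}\}$. The three factors in Definition~\ref{def} are $3^{-6}$, $3^9$ and $3^9$, so $\Delta(\eta)=3^{12}$.

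Put $\gamma=\Gamma(\frac13)/\Gamma(\frac23)$. The complex Selberg integral \cite{Ao} gives $\|\eta\|^2=(2\pi)^2\gamma^6/9$, and \eqref{cyclic} gives $\prod e^{c(G_p)}=\gamma^6/3$. The right hand side in Theorem~\ref{A} is indeed $1$.
\end{example}

\section{The discriminant and the Borcherds product}

\subsection{Reduction to good log-Enriques surfaces}
Let $Y$ have index two. The minimal resolution of its canonical double covering is a $K3$ surface $\widetilde X$ with an involution $\theta$. The fixed curves of $\theta$ lie over $\Sing Y$, so they are rational. Contracting their images in $\widetilde X/\theta$ gives the \emph{good model} of $Y$ \cite[\S2.3]{DY}. The two surfaces have a common resolution carrying the same form $\eta$, so they have the same $\|\Delta\|$. By Theorem~\ref{A}, it suffices to prove Theorem~\ref{B} for good $Y$. In that case $e(Y)=12+3k$.

We recall some facts from \cite[\S\S2, 8]{DY}. The anti-invariant lattice of $\theta$ is $\mathbb L(2)$, where $\mathbb L$ is unimodular of signature $(2,10-k)$. It is odd, except that both parities occur for $k=8$. For $k\le9$, it is the total cohomology lattice of a Del Pezzo surface $V$ of degree $k$. A period is written $\omega=(1,z,z^2/2)$ with $z\in H^2(V,\C)$. If $y={\rm Im}\,z$, then
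$$
\langle\omega,\bar\omega\rangle=2\langle y,y\rangle,\qquad\|\Phi_V\|^2=\langle y,y\rangle^{4+k}|\Phi_V(z)|^2.
$$

The form $\Phi_V$ has weight $4+k$ and vanishes exactly on the hyperplanes of the vectors of norm $-1$. Its product expansion is normalized by the leading term $e^{\pi i\langle c_1(V),z\rangle}$. Let $V\to V'$ contract a $(-1)$-curve of class $d$. The only factor of $\Phi_V$ vanishing on $d^\perp$ is $1-e^{2\pi i\langle d,z\rangle}$. The restriction of $\Phi_V/\langle d,z\rangle$ to $d^\perp$ is a constant multiple of $\Phi_{V'}$, by \cite{SM} and \cite[\S8.3]{DY}. Comparing leading terms, we see that the constant is $-2\pi i$. Hence
\begin{equation}\label{qp}
\|\Phi_V\|^2\sim8\pi^2\,\frac{|\langle\omega,d\rangle|^2}{\langle\omega,\bar\omega\rangle}\,\|\Phi_{V'}\|^2
\end{equation}
as $\omega$ approaches a point of $d^\perp$ at which $\Phi_{V'}\ne0$. For $V=\PP^2$ and $d\in\mathbb L$ of norm $-1$, we take \eqref{qp} as the definition of the norm in degree $10$.

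By \eqref{DY} and Theorem~\ref{A}, there is a constant $A_k$ such that
$$
(2\pi)^2\|\Delta(Y)\|^{-1/12}=A_k\,\|\Phi_V(\varpi(Y))\|^{-1/4}.
$$
For $k=8$ there are a priori two constants, $A_8^{\rm odd}$ and $A_8^{\rm even}$. For $k=10$ there is only one surface. We have to prove that $A_k=\sqrt2\,(2^7\pi^4)^{-k/8}$.

\subsection{Kummer surfaces of product type}

\begin{lemma}\label{kummer}
$A_8^{\rm even}=\sqrt2\,(2^7\pi^4)^{-1}$.
\end{lemma}

\begin{proof}
On $\PP^1\times\PP^1$, take $\eta=\eta_1\wedge\eta_2$, where $\eta_i=dx_i/\sqrt{P_i(x_i)}$ and $P_i$ is a quartic with simple roots. Blow up the $16$ nodes of the polar divisor, and contract its $8$ components. This gives a good log-Enriques surface. For a product metric, \eqref{P1} and the definition of $T$ give
$$
T(\PP^1\times\PP^1,\eta)=6\sum_{i=1}^2\Bigl\{\Lambda_{\PP^1}-\int_{\PP^1}\ell(\eta_i)\,\omega_{\PP^1}+\sum_{P_i(a)=0}\ell(\eta_{i,a})\Bigr\},
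$$
where $\eta_{i,a}$ is the leading term at $a$. Let $p_i$ be the leading coefficient of $P_i$. As in \eqref{IC}, the expression in braces equals
$$
-\log\Bigl|p_i^2\prod_aP_i'(a)\Bigr|=-\log|\disc P_i|.
$$
So $\Delta(\eta)=|\disc P_1\cdot\disc P_2|^3$, by Lemma~\ref{blowup} and \eqref{TDelta}. By ${\rm SL}_2$-invariance, this also holds if a root is at infinity.

Take $P_i=4x^3-g_2x-g_3$ for the lattice $\Z+z_i\Z$, and put $y_i={\rm Im}\,z_i$. As a binary quartic, $P_i$ has discriminant $2^8(g_2^3-27g_3^2)=2^8(2\pi)^{12}\Delta_J(z_i)$, where $\Delta_J=q\prod(1-q^n)^{24}$. We have $\|\eta\|^2=y_1y_2$ and $e(Y)=36$. Hence
$$
(2\pi)^2\|\Delta(Y)\|^{-1/12}=2^{-4}(2\pi)^{-4}(y_1y_2)^{-3/2}\,|\Delta_J(z_1)\Delta_J(z_2)|^{-1/4}.
$$
Here $\widetilde X$ is the Kummer surface of the product of the two elliptic curves, and $\mathbb L$ is the tensor product of their first cohomology groups. So $V=\PP^1\times\PP^1$, $z=(z_1,z_2)$ and $\langle y,y\rangle=2y_1y_2$. The form $\Phi_V$ has weight $12$ and leading term $e^{2\pi i(z_1+z_2)}$, so it equals $\Delta_J(z_1)\Delta_J(z_2)$. Therefore $A_8^{\rm even}=2^{-5/2}(2\pi)^{-4}$.
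\end{proof}

\subsection{Behavior of $T$ under a degeneration}
Let $S_t$ be a smooth projective family of rational surfaces over a disc. Let $\eta_t^{-2}$ be a holomorphic family of sections of $-2K_{S_t}$, with divisors $B_t$. Assume that $B_t$ is a disjoint union of $k$ smooth rational curves for $t\ne0$. Assume that $B_0$ has exactly one singular point, a node joining two distinct components. By the Morse lemma, there are coordinates near the node such that
$$
\eta_t=\varphi\,(uv-\epsilon(t))^{-1/2}du\wedge dv,
$$
where $\varphi$ is holomorphic in $(u,v,t)$ and $\varphi(0)=1$.

\begin{lemma}\label{pinch}
As $t\to0$, $T(S_t,\eta_t)=T(S_0,\eta_0)-3\log|\epsilon|+o(1)$.
\end{lemma}

\begin{proof}
Choose a smooth family of metrics for which $du,dv$ are orthonormal near the node. Then $Q(S_t)$ and $\int\ell(\eta_t)c_2$ are continuous, and the term of the node in $T(S_0,\eta_0)$ is zero. Only the neck $uv=\epsilon$ of the degenerating component $C$ needs attention.

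On the neck, put $R=|u|^2+|v|^2$ and $r=|u/v|^2$. Both $\omega_C$ and the form $B$ of \eqref{BC} equal $dd^c\log R$, which induces the measure $2\,dr/(1+r)^2$. So the neck adds $2+o(1)$ to $\beta_C$. Since $R=|\epsilon|(1+r)/\sqrt r$, we have
$$
I:=\int_{\rm neck}\log R\cdot\omega_C=2\log|\epsilon|+2+o(1).
$$
Moreover $\ell(du/u)=-\log R$ on $C$, and $\ell(\eta_C)=\ell(\varphi)-\frac12\log R$. Thus the neck adds $-I/2+o(1)$ to $\int_C\ell(\eta_C)\omega_C$.

Let $C',C''$ be the two limit components. Take a family of coordinates $\xi$ on $C$ such that $\xi$ and $\epsilon/\xi$ tend to coordinates on $C'$ and $C''$, tangent to $u$ and $v$ at the node. By \eqref{stokes},
$$
\Lambda_C=\int_C\ell(d\xi/\xi)\,\omega_C-\ell(d\xi)(0)-\ell(d(1/\xi))(\infty).
$$
Hence $\Lambda_C=\Lambda_{C'}+\Lambda_{C''}-I-2\log|\epsilon|+o(1)$. As $a_C=\frac12$ and $b_C=1$, the total change of $T$ is $1+I/2-I-2\log|\epsilon|=-3\log|\epsilon|+o(1)$.
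\end{proof}

Let $Y_t$, for $t\ne0$, be the contraction of $B_t$. Let $Y_0$ be obtained from $S_0$ by blowing up the node and contracting the $k+1$ components of $B_0$. These are good log-Enriques surfaces.

\begin{lemma}\label{ratio}
For the lattices of $Y_t$ and $Y_0$, we have $A_k=(2^7\pi^4)^{1/8}A_{k+1}$.
\end{lemma}

\begin{proof}
The double coverings $w^2=uv-\epsilon$ are $K3$ surfaces acquiring one node. After a base change they have a simultaneous resolution, whose central fiber is the $K3$ surface of $Y_0$. In particular $\|\eta_t\|\to\|\eta_0\|$.

On the covering, $\eta_t=2\varphi\,du\wedge dw/u$. So its integral over the vanishing cycle has absolute value asymptotic to $8\pi|\epsilon|^{1/2}$. The vanishing class $d$ is preserved up to sign by the involution and has non-zero period. It is thus anti-invariant, and has norm $-1$ in $\mathbb L$.

Rational classes orthogonal to $d$ are supported away from the node. So $d^\perp\subset\mathbb L$ stays anti-invariant in the limit, and by rank it is the lattice of $Y_0$. Since $\mathbb L=d^\perp\oplus\Z d$, we may choose the marking so that \eqref{qp} applies.

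The pairing of $\mathbb L$ is half of the cup product, and the covering has degree two. Hence
$$
\frac{|\langle\omega,d\rangle|^2}{\langle\omega,\bar\omega\rangle}\sim\frac{16\pi^2|\epsilon|}{\|\eta_0\|^2},
\qquad
\frac{\|\Phi_V(\varpi(Y_t))\|^2}{\|\Phi_{V'}(\varpi(Y_0))\|^2}\sim\frac{2^7\pi^4|\epsilon|}{\|\eta_0\|^2}.
$$
On the other hand, $e(Y_0)=e(Y_t)+3$. So Lemmas~\ref{blowup} and \ref{pinch} and \eqref{TDelta} give
$$
\frac{\|\Delta(Y_t)\|}{\|\Delta(Y_0)\|}\sim\Bigl(\frac{|\epsilon|}{\|\eta_0\|^2}\Bigr)^{3/2}.
$$
Comparing the two ratios proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
It remains to construct enough degenerations. Let $P$ be a Del Pezzo surface, and let $B\in|-2K_P|$ be a nodal curve with $k+1\ge2$ components, all rational. It is connected, since it is ample. On its normalization $\widetilde B$, we have $H^1(K_{\widetilde B}\otimes K_P^{-1})=0$. So the nodes of $B$ can be smoothed independently in $|-2K_P|$ (cf. \cite{Ta}).

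Smooth one node joining two distinct components. Keep the other nodes, and blow them up in the family. This gives a family as in \S7.3. The deformed curve has $k$ rational components, so the construction can be repeated.

Starting from the ten lines on the quintic Del Pezzo surface, we get the relation of Lemma~\ref{ratio} for $k=9,8,\dots,1$. In this chain the lattice for $k=8$ is odd, because it contains a vector of norm $-1$. Starting from the eight lines in Lemma~\ref{kummer}, we get $A_7=(2^7\pi^4)^{1/8}A_8^{\rm even}$. By Lemma~\ref{kummer}, $A_k=\sqrt2\,(2^7\pi^4)^{-k/8}$ in all cases. This is the first assertion.

For the type $\frac14(1,1)$, \eqref{cyclic} gives
$$
e^{c(G)}=\frac{\Gamma(1/4)}{\sqrt2\,\Gamma(3/4)}=\frac{\Gamma(1/4)^2}{2\pi},
$$
and the value of $C_k$ follows. \qed

\begin{problem}
Can one express $\|\Delta(Y)\|$, including its normalization, by a regularized theta lift in a way that is uniform in the index?
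\end{problem}

\end{document}
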